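\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{natbib}
\newcommand{\obs}{\mathbf{z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\weight}{\mathbf{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\bf Globally optimal basis rotation for calibrating computer models with spatial output}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A computer model with spatial output is usually calibrated on a truncated basis. This basis has to reconstruct the observations, and each of its vectors has to carry enough ensemble signal to be emulated. The rotation algorithm of Salter, Williamson, Scinocca and Kharin balances these requirements one vector at a time, and is optimal at each step given the earlier ones. We show that it can fail even when the constraints allow the observations to be reconstructed exactly. We then solve the joint problem. For any basis length and any variance constraints, we give an exact minimax formula for the smallest reconstruction error, and we identify the form of an optimal basis. We prove that the global optimum can be computed to tolerance $\varepsilon$ in time polynomial in the ensemble size $n$ and in $\log(1/\varepsilon)$, whatever the basis length, when a bounded number of vectors have their own variance thresholds. For arbitrary thresholds we give an algorithm that is quasi-polynomial in $n/\varepsilon$. These results extend the test for the terminal case from the full basis to every truncated basis that meets the constraints.
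\end{abstract}

\section{Introduction}

Calibration uses observations of a physical system to learn about the inputs of a simulator, either through a posterior distribution \citep{koh} or by history matching \citep{craig}. When the output is a spatial field, the usual approach is to emulate the coefficients of the leading principal components of an ensemble of runs \citep{higdon}. These components are chosen without looking at the observations. \citet{salter} showed that the truncation alone can then cause every input to be ruled out, an outcome they call the `terminal case'.

Their remedy is to rotate the basis before truncating it. The aim is to minimise the error in reconstructing the observations, subject to lower bounds on the variability explained by each vector and by the basis as a whole. Their algorithm selects the vectors in turn. Their Theorem 1 shows that it returns a rotation, and their Theorem 2 shows when the next vector exists and that it is optimal given the previous ones, provided that a simulated annealing search converges. The method is used in later work \citep{sw}. As far as we know, the problem of optimising over all of the vectors together has remained unsolved.

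Some cases follow from work elsewhere. If only the total variability is constrained, the problem is a trade-off between two trace criteria, as in principal covariates regression \citep{dejong}, and \citet{tant} solve such problems in polynomial time. Separate bounds on the vectors lead to sums of different quadratic forms over orthonormal frames. For these, \citet{gilman} give a semidefinite relaxation that can certify a candidate solution, but need not be exact. Quadratic optimisation over frames is NP-hard in general, and the tractable region found by \citet{tang} requires a dominant linear term, which is absent here. The algebraic method of \citet{gp}, as applied by \citet{tant}, takes time $n^{O(q^2)}$ for $q$ vectors in $n$ dimensions, and so is polynomial only for bases of bounded length.

In this paper we find the global optimum. Our first theorem gives its value and its form, for every basis length and every feasible choice of bounds. Our second shows that it can be computed in polynomial time, for bases of any length, in the setting of \citet{salter}, where a few vectors have their own bounds. With arbitrarily many different bounds we obtain quasi-polynomial time.

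Section 2 sets out the problem and gives an example in which sequential selection fails. Section 3 presents the two theorems and returns to the example. Section 4 contains discussion, and the longer proofs are in Section S1.

\section{Basis rotation and the terminal case}

Let $\obs$ be the centred observations, and let $\weight$ be the sum of the observation error and discrepancy variances. Let $\B$ be the $\ell\times n$ singular value decomposition (SVD) basis of the centred ensemble, with $\B^\top\weight^{-1}\B=I$. The reconstruction error of a basis $\boldsymbol\Gamma$ is
\[
\R_{\weight}(\boldsymbol\Gamma,\obs)=\min_c\,(\obs-\boldsymbol\Gamma c)^\top\weight^{-1}(\obs-\boldsymbol\Gamma c).
\]
This is a lower bound for the implausibility at every input \citep{sw}, so the analysis is terminal if it exceeds the history matching bound $T$.

Write $d_1\ge\dots\ge d_n\ge0$ for the proportions of ensemble variability explained by the columns of $\B$, and set
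\[
S=\diag(d_1,\dots,d_n),\qquad y=\B^\top\weight^{-1}\obs .
\]
Fix $1\le q<n$. A rotation of $\B$, truncated after $q$ vectors, is $\B U$ for a matrix $U=(u_1,\dots,u_q)$ with orthonormal columns. Its $k$th vector explains a proportion $u_k^\top Su_k$ of the variability. If $P$ is the orthogonal projection onto the span $\U$ of the $u_k$, then
\[
\R_{\weight}(\B U,\obs)=\R_{\weight}(\B,\obs)+E(\U),\qquad E(\U)=\|y-Py\|^2 ,
\]
where $\|\cdot\|$ is the Euclidean norm. We call $U$ \emph{admissible} if
\begin{equation}\label{adm}
u_k^\top Su_k\ge v_k\quad(k=1,\dots,q),\qquad \sum_{k=1}^q u_k^\top Su_k\ge v_{tot},
\end{equation}
and we write $E^*$ for the minimum of $E$ over admissible bases. We refer to the $v_k$ as \emph{floors}, and give floor $0$ to any unconstrained vector. By permuting the columns, we may assume that $v_1\ge\dots\ge v_q\ge0$. Let $h$ be the number of floors that exceed $v_q$. In the applications of \citet{salter}, $h\le3$.

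\subsection{Admissible subspaces}

The constraints can be expressed in terms of $\U$ alone. Let $\mu_1\ge\dots\ge\mu_q$ be the eigenvalues of $U^\top SU$, known as the Ritz values of $\U$, and let $M_k(\U)=\mu_1+\dots+\mu_k$. Define
\[
s_k=v_1+\dots+v_k\quad(k<q),\qquad s_q=\max(v_1+\dots+v_q,\ v_{tot}).
\]
The following is a form of the Schur--Horn theorem \citep{horn}.

\begin{result}[Admissible subspaces]\label{horn}
A subspace $\U$ of dimension $q$ has an admissible basis if and only if $M_k(\U)\ge s_k$ for $k=1,\dots,q$. It is enough to check this for $k\in\J=\{1,\dots,h\}\cup\{q\}$.
\end{result}

\begin{proof}
Any $k$ diagonal entries of $U^\top SU$ sum to at most $M_k$, which gives necessity. For sufficiency, choose $c$ so that the numbers $v_k'=\max(v_k,c)$ sum to $M_q$. Their partial sums first agree with $s_k$ and then grow linearly to $M_q$. As $M_k$ is concave in $k$, the Ritz values majorise $v'$. By Horn's theorem, some orthonormal basis of $\U$ has $u_k^\top Su_k=v_k'$ for all $k$. The last claim also follows from concavity, because $v_1+\dots+v_k$ is linear in $k$ for $h\le k\le q$.
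\end{proof}

The basis in Result \ref{horn} can be built with at most $q-1$ plane rotations \citep{chanli}. An admissible basis exists exactly when $s_k\le d_1+\dots+d_k$ for all $k$, and we assume this from now on. If also $s_q\le d_1+\dots+d_{q-1}$, then $E^*=0$, because we may take any $\U$ containing $y$ and the first $q-1$ coordinate vectors $e_1,\dots,e_{q-1}$. Hence allowing one extra vector with no floor always removes the truncation error. That vector may carry almost no signal, so the question of interest is what can be achieved without it.

\subsection{Illustrative example}\label{example}

Take $S=\diag(0.6,0.3,0.1)$, $y=\tau(0,1,1)^\top$ and $\obs=\B y$. Give every vector a floor of $0.4$, and set $v_{tot}=0.8$. The two vectors
\[
\tfrac12(\sqrt2,1,1)^\top,\qquad \tfrac12(\sqrt2,-1,-1)^\top
\]
are orthonormal, each explains $0.4$ of the variability, and their span contains $y$. This basis is admissible and has no reconstruction error.

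The algorithm of \citet{salter} first maximises $(\gamma_2+\gamma_3)^2$ over unit vectors $\gamma$ with $\gamma^\top S\gamma\ge0.4$, that is, with $3\gamma_2^2+5\gamma_3^2\le2$. By the Cauchy--Schwarz inequality it selects, up to sign,
\[
\gamma=(\pm\sqrt{26},5,3)^\top/\sqrt{60}.
\]
A plane with unit normal $w$ explains at least $0.8$ if and only if $w^\top Sw\le0.2$. If the plane contains $y$, then $w=(a,b,-b)^\top$ and $w^\top Sw=0.2+0.4a^2$. So the only plane that does both is $\spn(e_1,y)$, and it does not contain $\gamma$. By compactness, every plane that contains $\gamma$ and explains at least $0.8$ has error at least $c\tau^2$, for some constant $c>0$.

The plane $\spn(e_1,\gamma)$ explains more than $0.8$, so the truncated bases after the first and second iterations are both planes of this kind. For large $\tau$, both are terminal. A third vector explains at most $0.2$ and cannot meet its floor, and the algorithm stops without a basis. The failure of a sequential search is therefore no evidence that the floors need to be relaxed, even if each of its steps is solved exactly.

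\section{Globally optimal basis selection}

\subsection{The smallest reconstruction error}

For $\omega\in[0,\infty)^q$, define
\[
A(\omega)=\diag(d_1,\dots,d_q)-\sqrt\omega\sqrt\omega^{\top},
\]
where the square root is taken entrywise. Let $\Omega$ be the compact set of $\omega$ for which the $k$ largest eigenvalues of $A(\omega)$ sum to at least $s_k$, for each $k\le q$. For $\xi\in(0,\infty)^q$, let
\begin{equation}\label{psi}
\Psi(\omega,\xi)=\sum_{l>q}y_l^2\,
\frac{1-\sum_{i\le q}\omega_i/(d_i-d_l)}{1+\sum_{i\le q}\xi_i/(d_i-d_l)}
-\sum_{i\le q}\frac{y_i^2\,\omega_i}{\xi_i}.
\end{equation}
If $d_q=d_{q+1}$, we choose the SVD basis within that eigenspace so that $y_l=0$ for every $l>q$ with $d_l=d_q$, and we omit these terms from \eqref{psi}.

\begin{theorem}\label{exact}
For any $q$, floors and $v_{tot}$ for which an admissible basis exists, the following hold.
\begin{enumerate}[(i)]
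\item The smallest reconstruction error of an admissible basis is $\R_{\weight}(\B,\obs)+E^*$, where
\[
E^*=\min_{\omega\in\Omega}\ \sup_{\xi\in(0,\infty)^q}\Psi(\omega,\xi).
\]
\item If $d_q>d_{q+1}$ and $y_1,\dots,y_q\ne0$, then there are $\xi_0,\dots,\xi_q\ge0$, not all zero, such that an optimal subspace is spanned by
\begin{equation}\label{mix}
b_i=y_ie_i+\sum_{l>q}\frac{\xi_i/(d_i-d_l)}{\xi_0+\sum_{j=1}^q\xi_j/(d_j-d_l)}\,y_le_l,\qquad i=1,\dots,q.
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) is an exact test for the terminal case: some admissible basis of length $q$ avoids it if and only if $\R_{\weight}(\B,\obs)+E^*\le T$. The sum of the $\omega_i$ is the variability given up relative to the truncated SVD basis. The inner supremum is convex in $\omega$, and it does not involve the floors.

Part (ii) describes what an optimal rotation does. Each component of the observations that truncation would discard is shared among the $q$ leading vectors, with one further share left out. The same $q+1$ weights control the sharing of every component. This reduces the search from the $q(n-q)$ dimensions of a general subspace to a simplex of dimension $q$.

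The proof is in Section S1.3. First-order conditions lead to a rational Krylov space \citep{ruhe}, spanned by vectors $(\sigma_jI-S)^{-1}y$. The main step is to show that, at a global optimum, the poles $\sigma_j$ interlace the leading $d_j$. We do this by allowing complex bases, so that each coordinate can be given a phase without changing any of the constraints, and then showing that the optimum is real.

\subsection{Computing the optimal rotation}

We measure cost by the number of arithmetic operations and comparisons on real numbers, treating elementary functions and symmetric eigendecompositions as primitives.

\begin{theorem}\label{alg}
Let $0<\varepsilon<1$. There are deterministic algorithms that return an orthonormal $U$ satisfying \eqref{adm} with each of $v_1,\dots,v_q,v_{tot}$ reduced by $\varepsilon$, and with
\[
E(\U)\le E^*+\varepsilon\|y\|^2,
\]
at a cost of
\begin{enumerate}[(a)]
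\item $\{n\log(2/\varepsilon)\}^{O(h+1)}$, or
\item $\exp\{O(\log^3(n/\varepsilon))\}$, whatever the value of $h$.
\end{enumerate}
The implied constants are absolute. In particular, they do not depend on $q$, on $y$, or on the gaps between the $d_i$.
\end{theorem}

For (a), we show that all $q$ poles solve one secular equation, in the sense of \citet{golub}, which has only $2h+1$ parameters. For (b), we show that the optimum can be recovered from a single hyperplane, and we search over hyperplanes by dynamic programming. The proofs are in Sections S1.4 to S1.6. When $h=0$ the poles are eigenvalues of $S+tyy^\top$ for some $t$, which recovers the known form of solution for two trace criteria.

Either algorithm decides the terminal case up to the tolerance. If the returned basis has reconstruction error above $T+\varepsilon\|y\|^2$, then every admissible basis of length $q$ is terminal. Otherwise we have a basis that meets all of the requirements to within that tolerance.

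\subsection{Illustrative example continued}

In the example of Section \ref{example}, take $q=2$ and let $v_{tot}$ vary in $[0.8,0.9]$. Here $h=0$, and $\Omega$ is the triangle $\omega_1+\omega_2\le\bar\omega$, where $\bar\omega=0.9-v_{tot}$. Since $y_1=0$,
\[
\sup_\xi\Psi(\omega,\xi)=\tau^2\sup_\xi\Big\{\frac{1-2\omega_1-5\omega_2}{1+2\xi_1+5\xi_2}-\frac{\omega_2}{\xi_2}\Big\}
=\tau^2\big(\sqrt{1-2\omega_1-5\omega_2}-\sqrt{5\omega_2}\big)^2 .
\]
The minimum is at $\omega=(0,\bar\omega)$, so $E^*=\tau^2(\sqrt{1-5\bar\omega}-\sqrt{5\bar\omega})^2$. This equals the SVD truncation error $\tau^2$ at $v_{tot}=0.9$, and it falls to zero at $v_{tot}=0.8$, where sequential selection failed.

\section{Discussion}

We have replaced the stepwise optimality in Theorem 2 of \citet{salter} by optimality over all rotations. Any basis returned by their algorithm is admissible for the floors that it imposed, so the optimum found here is never worse at the same length. Our example shows that the difference can be arbitrarily large. The practical consequence is that a terminal case forced by the ensemble and the floors can now be distinguished from one caused by the search.

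Theorem \ref{exact}(i) needs no assumption beyond feasibility, but Theorem \ref{alg} falls short of the strongest statement one could ask for. When the number $h$ of individual floors is unbounded, our algorithm is quasi-polynomial. We have neither found a polynomial algorithm for that case nor shown that it is hard. Both algorithms meet the floors only up to a tolerance. They are designed to establish the complexity of the problem, their constants are large, and we have not implemented them. For applications, a numerical search over the weights in \eqref{mix} is a natural starting point, since that family is known to contain a global optimum.

\pagebreak
\begin{center}
\textbf{\Large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{result}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theresult}{S\arabic{result}}

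\section{Proofs}

The proofs do not use the fact that the $d_i$ sum to one. Both $E^*$ and $\Psi$ are homogeneous of degree two in $y$, so we may rescale $y$. We call the data \emph{generic} if
\[
2\ge d_1>\dots>d_n\ge0,\qquad \|y\|\le2,\qquad y_i\ne0\ \text{ for all } i .
\]
Write $H(\omega)=\sup_\xi\Psi(\omega,\xi)$, and write $\U(\xi_0,\xi)$ for the span of \eqref{mix}.

For generic data, put $D(x)=\prod_{i\le n}(x-d_i)$ and $D_q(x)=\prod_{i\le q}(x-d_i)$. We associate with $\omega$ and $\xi$ the monic polynomials
\begin{equation}\label{pq}
p(x)=D_q(x)\Big(1+\sum_{i\le q}\frac{\omega_i}{x-d_i}\Big),\qquad
Q(x)=D_q(x)\Big(1-\sum_{i\le q}\frac{\xi_i}{x-d_i}\Big).
\end{equation}
Here $p$ is the characteristic polynomial of $A(\omega)$. Since $\xi_i=-Q(d_i)/D_q'(d_i)$, the vectors $\xi\in(0,\infty)^q$ correspond one-to-one with the polynomials $Q$ whose roots satisfy
\begin{equation}\label{inter}
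\sigma_1>d_1>\sigma_2>d_2>\dots>\sigma_q>d_q .
\end{equation}
Evaluating $p/Q$ at each $d_i$ gives
\begin{equation}\label{psipq}
\Psi(\omega,\xi)=y^\top(p/Q)(S)\,y .
\end{equation}
Similarly, $b_i=(g/Q)(S)y$ for $g=-\xi_iD_q(x)/(x-d_i)$, and hence
\begin{equation}\label{kry}
\U(1,\xi)=\{(g/Q)(S)y:\deg g<q\}=\spn\{(\sigma_jI-S)^{-1}y:j\le q\}.
\end{equation}

\subsection{The structure of an optimum}

\begin{result}[Structure]\label{struct}
For generic data and any $\eta>0$, there is a real subspace $\U$ of dimension $q$ with
\[
E(\U)\le E^*+2n\eta,\qquad M_k(\U)\ge s_k-\eta\quad(k\le q),
\]
whose Ritz values $\mu_k$ and residual $r=y-Py\ne0$ have the following properties.
\begin{enumerate}[(a)]
\item $\U$ is invariant under the compression of $S$ to $r^\perp$, and $\mu_1,\dots,\mu_{q-1}$ are the $q-1$ largest eigenvalues of this compression.
\item $\U$ has the form \eqref{kry}, with poles satisfying \eqref{inter} and $\sigma_1\le2+4/\eta$. Also, $d_{k+1}<\mu_k<d_k$ for $k<q$.
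\item There are $t>0$ and $\rho_1,\dots,\rho_h\ge0$ such that every $\sigma_j$ solves
\begin{equation}\label{sec}
1-t\sum_{i\le n}\frac{y_i^2}{x-d_i}+\sum_{k\le h}\frac{\rho_k}{x-\mu_k}=0 .
\end{equation}
\item There is an $\omega\ge0$ such that $A(\omega)$ has eigenvalues $\mu_1,\dots,\mu_q$ and $E(\U)=H(\omega)$.
\end{enumerate}
\end{result}

\begin{proof}
\emph{Step 1: a penalised problem.} For orthonormal $u_1,\dots,u_q\in\mathbb C^n$, let $m_k=\sum_{j\le k}u_j^*Su_j$, and define
\[
\Phi=\|y\|^2-\sum_{j\le q}|u_j^*y|^2-\eta\,m_q+K\sum_{k\in\J}(s_k-m_k)_+^2,\qquad K=\frac{4+2n\eta}{\eta^2}.
\]
Let $\U$ be the span of a minimiser. As $m_k\le M_k(\U)$, with equality for an ordered basis of Ritz vectors, every such basis of $\U$ is also a minimiser. We use one of them. An optimal admissible basis has $\Phi\le E^*\le4$, and $0\le m_q\le2n$. This gives the stated bound on $E$, and the bounds on $M_k$ for $k\in\J$. The bounds for the other $k$ follow by concavity, as in Result \ref{horn}.

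The function $\Phi$ is continuously differentiable. Its derivative with respect to $u_j^*Su_j$ is $-\lambda_j$, where
\[
\lambda_j=\eta+2K\sum_{k\in\J,\,k\ge j}(s_k-M_k)_+ ,
\]
so that $\lambda_1\ge\dots\ge\lambda_{h+1}=\dots=\lambda_q\ge\eta$.

\emph{Step 2: first-order conditions.} Choose phases so that $a_k=u_k^*y\ge0$. Turning $u_k$ towards any vector orthogonal to $\U$ gives $(I-P)(a_ky+\lambda_kSu_k)=0$, that is,
\begin{equation}\label{foc}
(S-\mu_kI)u_k=-(a_k/\lambda_k)\,r .
\end{equation}
If $r=0$, then $\U$ is spanned by $q<n$ coordinate vectors and contains $y$. If $a_k=0$, then $u_k$ is a multiple of a coordinate vector and is orthogonal to $y$. Genericity excludes both. The $\mu_k$ are distinct, since otherwise we could choose the Ritz basis to make some $a_k$ vanish.

Put $\alpha_k=a_k^2/\lambda_k>0$ and $p(x)=\prod_k(x-\mu_k)$, and define $Q$ by
\[
\frac{Q(x)}{p(x)}=1-\sum_k\frac{\alpha_k}{x-\mu_k}.
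\]
Its roots satisfy $\sigma_1>\mu_1>\sigma_2>\dots>\sigma_q>\mu_q$, and $\sigma_1\le\mu_1+\sum_k\alpha_k\le2+4/\eta$. Let $\phi_j=\sum_ka_ku_k/(\sigma_j-\mu_k)$. By \eqref{foc},
\[
(\sigma_jI-S)\phi_j=\sum_ka_ku_k+r\sum_k\frac{\alpha_k}{\sigma_j-\mu_k}=y .
\]
No $y_i$ vanishes, so $\sigma_j$ is not an eigenvalue of $S$, and $\phi_j=(\sigma_jI-S)^{-1}y$ is real. The $\phi_j$ span $\U$, because a Cauchy matrix is invertible. Hence $P$, $r$ and the $u_k$ are real, and we regard $\U$ as a real subspace.

Applying $p(S)$ to $y=r+\sum_ka_ku_k$ and using \eqref{foc} gives $p(S)y=Q(S)r$. Thus
\begin{equation}\label{res}
r=R(S)y,\qquad R=p/Q .
\end{equation}
Moreover,
\[
\sum_i\frac{y_i^2}{\sigma_j-d_i}=y^\top\phi_j=\sum_k\frac{\lambda_k\alpha_k}{\sigma_j-\mu_k}
=\lambda_q+\sum_{k\le h}\frac{(\lambda_k-\lambda_q)\alpha_k}{\sigma_j-\mu_k},
\]
which proves (c), with $t=1/\lambda_q$.

\emph{Step 3: the remaining directions.} By \eqref{foc}, $\U$ is invariant under the compression of $S$ to $r^\perp$. The characteristic polynomial of this compression is therefore $pN$, where $N$ is that of the compression to $\U^\perp\cap r^\perp$. Let $\nu$ be a root of $N$, with unit eigenvector $g$. Then $g^\top Sg=\nu$, $g^\top SU=0$ and $g^\top y=0$.

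For $c\in\mathbb R^q$ and small $\delta>0$, the matrix $U(I-\delta cc^\top)^{1/2}+\sqrt\delta\,gc^\top$ has orthonormal columns. Using it in place of $U$ adds $\delta c_k^2(\nu-\mu_k)+O(\delta^2)$ to $u_k^\top Su_k$, and adds $\delta(a^\top c)^2$ to $E$. By minimality,
\[
(a^\top c)^2+\sum_k\lambda_kc_k^2(\mu_k-\nu)\ge0 .
\]
Take $c_k=a_k/\{\lambda_k(\sigma_q-\mu_k)\}$. Then $a^\top c=1$ and $\sum_k\lambda_kc_k^2(\mu_k-\sigma_q)=-1$, so $\nu\le\sigma_q$. This proves (a). It also shows that the compression to $r^\perp$ has exactly $j-1$ eigenvalues above $\sigma_j$, for each $j\le q$. By Cauchy's interlacing theorem, $S$ has either $j-1$ or $j$ eigenvalues above $\sigma_j$, and the roots of $N$ are at most $d_q$.

\emph{Step 4: phases.} For a real diagonal matrix $\Theta$, replacing $U$ by $e^{-\mathrm i\delta\Theta}U$ leaves every $u_k^*Su_k$ unchanged. The error becomes
\[
\|(I-P)e^{\mathrm i\delta\Theta}y\|^2=\|r\|^2+\delta^2\big\{\|(I-P)\Theta y\|^2-r^\top\Theta^2y\big\}+O(\delta^3).
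\]
By \eqref{res}, $r^\top\Theta^2y=(\Theta y)^\top R(S)(\Theta y)$, and $\Theta y$ can be any real vector. So $I-P-R(S)$ is positive semidefinite. This matrix sends $\phi_j$ to $-(\sigma_jI-S)^{-1}r\ne0$, and $(I-P)\phi_j=0$. Therefore
\begin{equation}\label{neg}
\phi_j^\top R(S)\phi_j<0 .
\end{equation}

\emph{Step 5: interlacing.} Let $\zeta(x)=r^\top(xI-S)^{-1}y$. By partial fractions, $\{R(S)-R(x)I\}(xI-S)^{-1}y$ is a combination of the $\phi_j$, and so is orthogonal to $r$. Hence $r^\top(xI-S)^{-1}r=R(x)\zeta(x)$. By Cramer's rule, the left side equals $\|r\|^2p(x)N(x)/D(x)$, so
\begin{equation}\label{zeta}
\zeta(x)=\|r\|^2\,Q(x)N(x)/D(x).
\end{equation}
Now $\zeta'(\sigma_j)=-\phi_j^\top R(S)\phi_j>0$ by \eqref{neg}, and $N(\sigma_j)\ge0$ by Step 3. It follows that $D(\sigma_j)$ has the sign of $Q'(\sigma_j)$, which is $(-1)^{j-1}$. So $S$ has exactly $j-1$ eigenvalues above $\sigma_j$, and this is \eqref{inter}.

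For $k<q$ we now have $d_{k+1}<\sigma_{k+1}<\mu_k\le d_k$. Suppose that $\mu_k=d_k$. Then \eqref{foc} gives $r_k=0$, so $e_k$ is an eigenvector of the compression to $r^\perp$ for the simple eigenvalue $\mu_k$. Thus $u_k=\pm e_k$, and \eqref{foc} gives $r=0$, a contradiction. This proves (b).

\emph{Step 6: the value.} By (b) and $\mu_q\le d_q$, the numbers $\omega_i=p(d_i)/D_q'(d_i)$ are nonnegative, and $p$ has the form \eqref{pq}. Take any $\tilde\xi\in(0,\infty)^q$, with polynomial $\tilde Q$ and roots $\tilde\sigma_j$. Expanding $Q/\tilde Q$ in partial fractions, and using \eqref{psipq}, \eqref{res} and \eqref{zeta}, we obtain
\[
\Psi(\omega,\tilde\xi)=r^\top(Q/\tilde Q)(S)y
=\|r\|^2\Big\{1-\sum_j\frac{Q(\tilde\sigma_j)^2N(\tilde\sigma_j)}{\tilde Q'(\tilde\sigma_j)D(\tilde\sigma_j)}\Big\}.
\]
Here $N(\tilde\sigma_j)>0$, because $\tilde\sigma_j>d_q$. Both $\tilde Q'(\tilde\sigma_j)$ and $D(\tilde\sigma_j)$ have sign $(-1)^{j-1}$. So $\Psi(\omega,\tilde\xi)\le\|r\|^2$, with equality when $\tilde Q=Q$. This proves (d).
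\end{proof}

\subsection{Attaining the formula}

\begin{result}[Attainment]\label{attain}
For generic data and any $\omega\ge0$, there is a subspace $\U$ of dimension $q$ with $E(\U)\le H(\omega)$, whose ordered Ritz values are at least the ordered eigenvalues of $A(\omega)$.
\end{result}

\begin{proof}
Letting all $\xi_i\to\infty$ shows that $H\ge0$. As a supremum of decreasing affine functions, $H$ is convex, lower semicontinuous and nonincreasing in each coordinate.

First suppose that $H(\omega)>0$ and every $\omega_i>0$. Then $\Psi\to-\infty$ as any $\xi_i\to0$, and $\limsup\Psi\le0$ as $\|\xi\|\to\infty$. So the supremum is attained at some $\xi$. Let $\U=\U(1,\xi)$ and $r=(p/Q)(S)y$. Differentiating \eqref{psipq} with respect to $\sigma_j$ gives $r^\top(\sigma_jI-S)^{-1}y=0$, so $r\perp\U$. Also $y-r\in\U$ by \eqref{kry}, since $\deg(Q-p)<q$. Hence $E(\U)=r^\top y=H(\omega)$.

The $q$ roots $\mu_k$ of $p$ are distinct. Taking $g=p/(x-\mu_k)$ in \eqref{kry} gives a nonzero $u\in\U$ with $(S-\mu_kI)u=r\perp\U$. So these roots are the Ritz values of $\U$.

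Next suppose that $H(\omega)>0$ and some $\omega_i=0$. Add $\delta>0$ to every coordinate of $\omega$. By monotonicity and lower semicontinuity, the value of $H$ tends to $H(\omega)$ as $\delta\to0$. A limit point of the corresponding subspaces has the required properties.

Finally suppose that $H(\omega)=0$. The function $\theta\mapsto H(\theta\omega)$ is finite, convex and lower semicontinuous on $[0,1]$, and so is continuous. At $\theta=0$ it equals $\sum_{l>q}y_l^2>0$. It therefore takes arbitrarily small positive values. The eigenvalues of $A(\theta\omega)$ are at least those of $A(\omega)$, and we again take a limit point of the subspaces.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

Suppose first that the data are generic. Results \ref{horn} and \ref{attain} give $E^*\le H(\omega)$ for every $\omega\in\Omega$. Now let $\eta\to0$ in Result \ref{struct}. The vectors $\omega$ in part (d) are bounded, because $\sum_i\omega_i=\sum_{i\le q}(d_i-\mu_i)$. Any limit point lies in $\Omega$, and has $H(\omega)\le E^*$ by lower semicontinuity. This proves (i). For (ii), rescale $(1,\xi)$ to have sum one. The subspace $\U(\xi_0,\xi)$ depends continuously on this point of the closed simplex, so a limit point gives an optimal subspace.

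For general data, replace $d_i$ by $d_i+(n-i)\delta$, and replace each zero $y_i$ by $\delta$. We mark the perturbed quantities with a subscript $\delta$. Admissible bases remain admissible, and limits of bases admissible for the perturbed data are admissible for the original data. Hence $E^*_\delta\to E^*$ as $\delta\to0$, and limits of optimal subspaces are optimal. Under the hypotheses of (ii), the vectors \eqref{mix} are independent and continuous in the data and the weights, so (ii) follows.

For (i), consider the first sum in \eqref{psi}, for bounded $\omega$. Each term omitted because of a tie contributes $O(\delta)$ to $\Psi_\delta$, uniformly in $\xi$, since $y_l^2=\delta^2$ and the gaps are at least $\delta$. The other terms in that sum converge uniformly in $\xi$. The second sum can only increase under the perturbation. So each $\omega\in\Omega\subseteq\Omega_\delta$ satisfies
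\[
E^*_\delta\le H_\delta(\omega)\le H(\omega)+o(1),
\]
and $E^*\le H(\omega)$. Conversely, minimisers $\omega_\delta$ have a limit point $\omega\in\Omega$. For each fixed $\xi$, $\Psi(\omega,\xi)$ is the limit of $\Psi_\delta(\omega_\delta,\xi)\le E^*_\delta$ along a subsequence. Thus $H(\omega)\le E^*$. \qed

\subsection{Separating the data}

We now turn to Theorem \ref{alg}. The case $y=0$ is trivial, so take $\|y\|=1$. Let $1/\eta=\lceil C_0n^2/\varepsilon\rceil$, for a large absolute constant $C_0$. Replace $d_i$ by $d_i+(n-i)\eta$, and move each $y_i$ away from zero by $\eta$. This increases each $M_k$ by at most $n^2\eta$, and changes each error by $O(\sqrt n\,\eta)$. The new data are generic, with
\[
d_i-d_{i+1}\ge\eta,\qquad |y_i|\ge\eta .
\]
It is enough to find, for the new data, a subspace with
\begin{equation}\label{goal}
E(\U)\le E^*+O(n\eta),\qquad M_k(\U)\ge s_k-O(n\eta)\quad(k\in\J).
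\end{equation}
Indeed, Result \ref{horn}, applied to the original data with the floors and $v_{tot}$ reduced by $\varepsilon$, then gives the required basis.

Below, $\U^\circ$ is the subspace from Result \ref{struct} for this $\eta$, and $\delta=\eta^C$ for a sufficiently large absolute constant $C$. Note that $n\le1/\eta$.

\subsection{Proof of Theorem \ref{alg}(a)}

We use two published results. For $m\ge5$, \citet{newman} gives an explicit rational function of degree at most $m+1$ that is within $3e^{-\sqrt m}$ of $|x|$ on $[-1,1]$. \citet{renegar} decides whether a system of $a$ polynomial equations and inequalities, of degree at most $b\ge2$ in $k$ real unknowns, has a solution, using $(ab)^{O(k)}$ operations.

\emph{Step 1: dependence on the poles.} Put $d_0=2+4/\eta$, and let $\mathcal B$ be the box $d_j\le\sigma_j\le d_{j-1}$, $j=1,\dots,q$. For $\sigma\in\mathcal B$, let $Q(x)=\prod_j(x-\sigma_j)$ and $\xi_i=-Q(d_i)/D_q'(d_i)$, and let $\U_\sigma=\U(1,\xi)$.

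We have $\xi_i\ge0$ and $\sum_i\xi_i=\sum_j(\sigma_j-d_j)\le d_0$. Each $\xi_i$ is affine in each $\sigma_j$, over an interval of length at least $\eta$, so its partial derivatives are at most $d_0/\eta$ in absolute value. Let $Z$ have columns $b_i/y_i$. By \eqref{mix}, the entries of $Z$ and their derivatives are bounded by $\eta^{-O(1)}$. The first $q$ rows of $Z$ form the identity, so $Z^\top Z\succeq I$. It follows that the projection $Z(Z^\top Z)^{-1}Z^\top$, and hence $E(\U_\sigma)$ and each $M_k(\U_\sigma)$, are Lipschitz on $\mathcal B$ with constant $\eta^{-O(1)}$.

\emph{Step 2: locating the roots.} For $\theta=(t,\mu_1,\dots,\mu_h,\rho_1,\dots,\rho_h)$, let $\chi_\theta(x)$ be the left side of \eqref{sec} multiplied by $D(x)\prod_{k\le h}(x-\mu_k)$. This is monic of degree $n+h$, and its coefficients are polynomials in $\theta$. At the parameters $\theta^\circ$ of $\U^\circ$,
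\[
\chi_{\theta^\circ}(d_i)=-t\,y_i^2D'(d_i)\prod_{k\le h}(d_i-\mu_k).
\]
By Result \ref{struct}(b), these values are negative for $i\le h+1$, and alternate in sign from $i=h+1$ onwards.

For $k\le h$, the interval $(d_{k+1},d_k)$ contains the root $\sigma_{k+1}$, and so contains at least two roots counted with multiplicity. Each of the other $n-h-1$ gaps contains a root, and $\sigma_1>d_1$ is a root. This accounts for all $n+h$ roots. They therefore lie in $[0,d_0]$, and for $h+2\le j\le q$ the only root in $[d_j,d_{j-1}]$ is $\sigma_j$. Counting the roots on either side gives
\begin{equation}\label{clip}
\sigma_j=\sum_{\chi_{\theta^\circ}(x)=0}c_j(x)-(j-1+h)d_{j-1}-(n-j)d_j ,
\end{equation}
where $c_j(x)=\tfrac12(|x-d_j|-|x-d_{j-1}|+d_j+d_{j-1})$ is the nearest point to $x$ in $[d_j,d_{j-1}]$.

\emph{Step 3: a rational family.} By Newman's theorem, there is a rational function $\hat c_j$ of degree $O(\log^2(1/\eta))$ that is within $\delta/(2n)$ of $c_j$ on $[0,d_0]$. The sum of $\hat c_j$ over the roots of $\chi_\theta$ is the trace of $\hat c_j$ applied to the companion matrix of $\chi_\theta$. This is a rational function of $\theta$, of degree polynomial in $n$ and $\log(1/\eta)$, and its denominator does not vanish at $\theta^\circ$.

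Substitute it into \eqref{clip}, and contract the result towards the midpoint of $[d_j,d_{j-1}]$ by the factor $1-2\delta/\eta$. We obtain a rational function $\hat\sigma_j(\theta)$ such that $\hat\sigma_j(\theta^\circ)$ lies in $[d_j,d_{j-1}]$ and is within $O(\delta/\eta)$ of $\sigma_j$.

\emph{Step 4: the search.} Take as unknowns $\theta$, $\sigma_1,\dots,\sigma_{h+1}$ and $x_1,\dots,x_h$, which is $4h+2$ real numbers, and set $\sigma_j=\hat\sigma_j(\theta)$ for $h+2\le j\le q$. For a given level $e$, require that
\begin{enumerate}[(1)]
\item the denominators of the $\hat\sigma_j$ are nonzero, and $\sigma\in\mathcal B$;
\item $E(\U_\sigma)\le e$ and $M_q(\U_\sigma)\ge s_q-2\eta$;
\item $\prod_{k\le h}(x-x_k)$ divides $\det\{Z^\top(xI-S)Z\}$ as a polynomial in $x$;
\item $x_1+\dots+x_k\ge s_k-2\eta$ for $k\le h$.
\end{enumerate}
Conditions (3) and (4) can be met exactly when $M_k(\U_\sigma)\ge s_k-2\eta$ for all $k\le h$. By Steps 1 and 3, the system has a solution when $e\ge E^*+(2n+1)\eta$.

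After clearing denominators, there are $O(n)$ polynomial conditions, of degree polynomial in $n$ and $\log(1/\eta)$. We can find their coefficients by interpolation, and decide the system by Renegar's algorithm, in $\{n\log(1/\eta)\}^{O(h+1)}$ operations.

Bisection on $e$ finds a solvable level that is at most $E^*+(2n+2)\eta$. Bisection on $\sigma_1,\dots,\sigma_q$ in turn, retaining the earlier interval constraints, then finds a point of $\mathcal B$ within $\delta$ of a solution in every coordinate. This takes $O(n\log(1/\eta))$ decisions in all. By Step 1, the resulting subspace satisfies \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{alg}(b)}

We use the following result of \citet{bm}. For $b\in\{1,2\}$ and small $\delta_0>0$, there is an explicit sum of $O(\log^2(1/\delta_0))$ terms $\beta e^{-\kappa x}$, with $\beta,\kappa>0$, that approximates $x^{-b}$ on $[\delta_0,1]$ with relative error at most $\delta_0$. The recurrences in Step 3 are those used for fast summation on a line \citep{yr,gmr}. Here they supply the states of a dynamic programme.

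\emph{Step 1: reduction to a hyperplane.} For $w\ne0$, let $\nu_1\ge\dots\ge\nu_{n-1}$ be the eigenvalues of the compression of $S$ to $w^\perp$, with orthonormal eigenvectors $g_k$. For $q\le m<n$, put $G_m(w)=\sum_{k\le m}(g_k^\top y)^2$.

Consider the span of $g_1,\dots,g_{q-1}$ and of one unit vector in $\spn(g_q,\dots,g_m)$, chosen along the projection of $y$ if that is nonzero. It has error $\|y\|^2-G_m(w)$. Its Ritz values are $\nu_1,\dots,\nu_{q-1}$ and a number that is at least $\nu_m$. So it is enough to find $m$ and $w$ with
\begin{equation}\label{hyp}
\begin{gathered}
G_m(w)\ge\|y\|^2-E^*-O(n\eta),\\
\sum_{j\le k}\nu_j\ge s_k-O(n\eta)\quad(k<q),\qquad \sum_{j<q}\nu_j+\nu_m\ge s_q-O(n\eta).
\end{gathered}
\end{equation}

By Result \ref{struct}(a), these hold when $w$ is the normalised residual of $\U^\circ$ and $m$ is the last index with $\nu_m=\mu_q$. If $m\le n-2$ and $\nu_m-\nu_{m+1}<\eta/2$, increase $m$ by one, which preserves \eqref{hyp}. By interlacing, $\nu_k-\nu_{k+2}\ge d_{k+1}-d_{k+2}\ge\eta$. So we now have either $m=n-1$ or $\nu_m-\nu_{m+1}\ge\eta/2$.

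Let $\mathcal G$ be the set of nonzero multiples of $\eta^3$ in $[-1,1]$, and move each $w_i$ to a nearest point of $\mathcal G$. With $P_w$ the projection onto $w$, the matrix $(I-P_w)(S+I)(I-P_w)$ has eigenvalues $1+\nu_k$ and $0$, and it changes by $O(\eta^2)$ in norm. Each $\nu_k$ therefore changes by $O(\eta^2)$. By the $\sin\theta$ theorem \citep{dk}, the projection onto $\spn(g_1,\dots,g_m)$ changes by $O(\eta)$. Hence \eqref{hyp} has a solution with $w\in\mathcal G^n$. We try each $m$ in turn.

\emph{Step 2: three sums.} For $w\in\mathcal G^n$, define
\[
f_1(x)=\sum_i\frac{w_i^2}{d_i-x},\qquad f_2(x)=\sum_i\frac{w_i^2}{(d_i-x)^2},\qquad f_3(x)=\sum_i\frac{w_iy_i}{d_i-x}.
\]
Then $\nu_k$ is the unique zero of $f_1$ in $(d_{k+1},d_k)$, and $g_k$ is parallel to $(S-\nu_kI)^{-1}w$. Thus $(g_k^\top y)^2=f_3(\nu_k)^2/f_2(\nu_k)$.

If $d_k-\nu_k\le\eta/2$, then $f_1(\nu_k)=0$ gives $\eta^6/(d_k-\nu_k)\le2n/\eta$. The same argument applies at the other end of the gap, so
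\[
\nu_k\in I_k=[d_{k+1}+\eta^8,\ d_k-\eta^8].
\]
On $I_k$, the three functions and their derivatives are bounded by $\eta^{-O(1)}$, and $f_1'=f_2\ge\eta^6/4$.

Suppose that $\hat f_1,\hat f_2,\hat f_3$ approximate these functions within $\delta$ on $I_k$. Call $x\in I_k$ \emph{acceptable} if $|\hat f_1(x)|\le2\delta$. An acceptable $x$ is within $12\delta\eta^{-6}$ of $\nu_k$. For large $C$, it follows that $x$ and $\hat f_3(x)^2/\hat f_2(x)$ are within $\eta$ of $\nu_k$ and $(g_k^\top y)^2$, respectively. A fixed grid of mesh $\eta^{O(1)}$ always contains an acceptable point.

\emph{Step 3: recurrences.} Approximate $x^{-1}$ and $x^{-2}$ on $[\eta^8,2]$, with relative error $\eta^{O(1)}$, by positive exponential sums with $L=O(\log^2(1/\eta))$ terms. For each exponent $\kappa$, and for each of the choices $c_i=w_i^2$ and $c_i=w_iy_i$, let
\[
X_k=\sum_{i\le k}c_ie^{-\kappa(d_i-d_k)},\qquad Y_k=\sum_{i>k}c_ie^{-\kappa(d_{k+1}-d_i)} .
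\]
Starting from $X_0=0$ and $Y_n=0$, these satisfy
\begin{equation}\label{rec}
X_k=c_k+e^{-\kappa(d_{k-1}-d_k)}X_{k-1},\qquad Y_{k-1}=c_k+e^{-\kappa(d_k-d_{k+1})}Y_k .
\end{equation}
For $x\in I_k$, the approximations to $f_1,f_2,f_3$ are linear combinations of the $X_k$ and $Y_k$, with coefficients $\pm\beta e^{-\kappa(d_k-x)}$ and $\pm\beta e^{-\kappa(x-d_{k+1})}$. As the exponential sums have positive terms, the absolute values of these coefficients sum to $O(\eta^{-16})$.

Now round to a fixed grid after each step of \eqref{rec}. The multipliers in \eqref{rec} are at most one, so the accumulated error is at most $n$ times the mesh. A mesh of size $\eta^{O(1)}$ therefore gives functions $\hat f_1,\hat f_2,\hat f_3$ with the accuracy required in Step 2. Each rounded quantity is $O(n)$, and so has $\eta^{-O(1)}$ possible values.

\emph{Step 4: the dynamic programme.} Form a graph with layers $0,\dots,n$. A vertex in layer $k$ records possible values of the $O(L)$ rounded quantities $X_k$ and $Y_k$, together with a running total. In layer $0$, all $X_0$ and the total are zero. In layer $n$, all $Y_n$ are zero.

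An edge from layer $k-1$ to layer $k$ is labelled by $w_k\in\mathcal G$, and requires the rounded recurrences \eqref{rec} to hold. For $k\le m$ it also carries an acceptable grid point $x_k\in I_k$, and has reward $\hat f_3(x_k)^2/\hat f_2(x_k)$. Acceptability and the reward are computed from the vertex in layer $k$, and we discard edges with $\hat f_2(x_k)\le0$. Later edges have reward zero.

We add $x_k$ to the running total if $k<q$ or $k=m$. We require the total to be at least $s_k-C_1n\eta$ in each layer $k<q$, and at least $s_q-C_1n\eta$ in layer $m$, where $C_1$ is a large absolute constant.

The labels along a path from layer $0$ to layer $n$ give a vector $w\in\mathcal G^n$. By the boundary conditions, the vertices on the path hold the rounded sums for this $w$. By Step 2, the reward of the path is within $n\eta$ of $G_m(w)$, and its totals are within $n\eta$ of the corresponding sums in \eqref{hyp}. Conversely, the solution of \eqref{hyp} found in Step 1 gives such a path. A path of greatest reward, over all $m$, therefore satisfies \eqref{hyp}.

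The graph is acyclic and has size $\eta^{-O(L)}=\exp\{O(\log^3(n/\varepsilon))\}$, so this path can be found at the stated cost. \qed

\end{document}
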